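# Uniqueness of the Stationary Solution of the Thermostated Boltzmann Equation at Arbitrary Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self consistent Boltzmann equation of Bonetto and Lebowitz for particles driven by a constant field $\mathbf E$, scattered by virtual hard spheres, and held at fixed mean energy by a Gaussian thermostat. We prove that it has exactly one stationary solution of given energy, in every dimension and for every $\mathbf E\neq0$. The current is analytic in $|\mathbf E|>0$, and we determine it within a factor of two at all fields. The proof uses the logarithmic energy of the velocity distribution to obtain a response estimate whose constant depends on neither the field nor the dimension. When the collision normal is uniformly distributed, we also find the stationary solution in closed form for all fields and all dimensions.

## 1. Introduction

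A conductor in an electric field can settle into a nonequilibrium stationary state (NESS) only if the Joule heat is removed. A Gaussian thermostat does this through a friction force $-\mu\mathbf v$, with $\mu$ adjusted to hold the kinetic energy fixed. Since $\mu$ depends on the state of the system, the resulting kinetic equation is nonlinear. As in other mean field models, it could have several stationary solutions for the same parameters.

For many particles colliding with virtual fixed obstacles, the spatially uniform equation is [1, 2]

$$\partial_tf+\nabla_{\mathbf v}\cdot[(\mathbf E-\mu\mathbf v)f]=-\lambda|\mathbf v|\,\mathcal Cf,\qquad \mu=\frac{\mathbf E\cdot\langle\mathbf v\rangle}{\langle\mathbf v^2\rangle},\qquad \mathbf v\in\mathbb R^d. \tag{1}$$

We write the collision operator as

$$\mathcal C=\kappa(I-K),\qquad \kappa=\frac{d+\sigma}{2(1+\sigma)},\qquad 0\le\sigma\le1 .$$

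Here $K\phi(\mathbf v)$ is the average of $\phi(\mathbf v-2(\mathbf v\cdot\mathbf n)\mathbf n)$ over unit vectors $\mathbf n$ with probability density proportional to $|\mathbf v\cdot\mathbf n|^\sigma$. The hard sphere model of [1, 2] is $\sigma=1$. For $\sigma=0$ the normal is uniform, which in two dimensions means isotropic scattering. For $d=1$ all values of $\sigma$ give the same model. The factor $\kappa$ makes $1/\lambda$ the transport mean free path, so our $\lambda$ is a constant multiple of the one in [1].

Bonetto and Lebowitz [1] showed that a stationary solution vanishes for $|\mathbf v|>|\mathbf E|/\mu$. They computed it for $d=1$, and for $d=2$ they obtained the small field form $\exp(-c|\mathbf v|^3)$ by a formal expansion. They also stated, without proof, that the NESS does not depend on the initial state.

The small field regime of the particle system was studied further in [3, 4]. In [5] the kinetic equation was derived for a collision rate independent of the speed. In that case the current obeys a closed equation, which fixes the stationary $\mu$. There is no such closure for the rate $\lambda|\mathbf v|$ in (1). For deterministic scatterers a mean field limit was recently obtained in [6], where the stationary states are left open. To our knowledge, uniqueness for (1) at arbitrary field has not been proved, and no exact solution has been given for $d\ge2$.

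Let $\mathbf E=E\mathbf e$, where $E>0$ and $\mathbf e$ is the first coordinate vector, and fix $\lambda,v_0>0$. By a *steady state* we mean a probability measure $f$ with $\langle\mathbf v^2\rangle=v_0^2$ that solves the stationary form of (1) against test functions in $C_c^1(\mathbb R^d)$. No symmetry or regularity is assumed. Its current is $j=\langle v_1\rangle$.

**Theorem 1.** *For every $d\ge1$, $\sigma\in[0,1]$ and $E>0$ there is exactly one steady state. It has a density, which vanishes for $|\mathbf v|>v_{\max}=v_0^2/j$. The current is positive and real analytic in $E>0$, the quantity $Ej^2$ is strictly increasing, and*

$$\frac{E}{2\lambda v_0^2}\le\frac{j/v_0}{1-(j/v_0)^2}\le\frac{E}{\lambda v_0^2}. \tag{2}$$

**Theorem 2.** *For $\sigma=0$ and every $d\ge1$, the steady state is*

$$f(\mathbf v)=\frac{\rm const}{|v_{\max}\mathbf e-\mathbf v|^{d}}\left(\frac{v_{\max}-|\mathbf v|}{v_{\max}+|\mathbf v|}\right)^{dk/2}e^{dk|\mathbf v|/v_{\max}},\qquad |\mathbf v|<v_{\max}, \tag{3}$$

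*where $k=\lambda v_{\max}^2/E$ is the unique solution of (10) below.*

For $d=1$, (3) is the formula of [1].

Section 2 reduces Theorem 1 to the monotonicity of a function of one variable. Section 3 proves Theorem 2 and settles $d=1$. Section 4 contains the response estimate, and Section 5 uses it to prove the monotonicity for $d\ge2$.

## 2. The stationary equation in arbitrary dimension

We first record some properties of the collisions. By rotation invariance, $\mathcal C$ acts on the spherical harmonics of degree $l$ as a number $c_l\ge0$, with $c_0=0$.

Let $d\ge2$. A collision sends the direction $\omega$ to a direction $\omega'$ with density proportional to $|\omega-\omega'|^{2+\sigma-d}$. We have $\omega\cdot\omega'=1-2\xi$, where $\xi=(\omega\cdot\mathbf n)^2$ has the beta distribution with parameters $\frac{1+\sigma}2,\frac{d-1}2$. Hence

$$c_1=2\kappa\,\mathbb E\xi=1,\qquad c_2=\frac{4\kappa d}{d-1}\,\mathbb E[\xi(1-\xi)]=\frac{2d}{d+2+\sigma}\ge\frac{3(d-1)}{2d}. \tag{4}$$

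In the worst case, $\sigma=1$, the last inequality is $(d-3)^2\ge0$. The identity $c_1=1$ also holds for $d=1$.

Now let $f$ be a steady state. Radial test functions show that the conditional mean of $v_1$ given $|\mathbf v|$ is $\mu|\mathbf v|^2/E$. The test function $v_1$, which is allowed after removing a radial cutoff, gives

$$E=\mu\langle v_1\rangle+\lambda\langle|\mathbf v|v_1\rangle .$$

If $\mu=0$ the right side vanishes, so $\mu\ne0$. The conditional mean then forces the cutoff $|\mathbf v|\le E/|\mu|$ of [1], and

$$E^2=\mu^2v_0^2+\lambda\mu\langle|\mathbf v|^3\rangle.$$

Since $\mu^2v_0^2\le E^2$, we conclude that $\mu>0$.

We may therefore set

$$\mathbf w=\mu\mathbf v/E=r\omega,\qquad r=|\mathbf w|\le1,\qquad k=\lambda E/\mu^2 .$$

Write $f(\phi)=\int\phi\,df$. The stationary equation becomes $f(L_k\phi)=0$ for all $C^1$ functions $\phi$ on the closed unit ball $\mathbb B$, where

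$$L_k=(\mathbf e-\mathbf w)\cdot\nabla-kr\,\mathcal C .$$

**Lemma 1.** *For each $k>0$ this linear equation has a unique probability solution $f_k$. It has a density, and $k\mapsto f_k$ is real analytic in total variation.*

*Proof.* The flow $\mathbf w\mapsto\mathbf e+e^{-t}(\mathbf w-\mathbf e)$ defines a Feller semigroup on $\mathbb B$ with core $C^1(\mathbb B)$, and $r\mathcal C$ is bounded. Thus $L_k$ generates a Markov semigroup $P_t$ with the same core. The probability solutions are its invariant measures.

We check Doeblin's condition. The collision rate is at most $\kappa k$. So, with probability bounded below, a long free flight brings any initial point into a prescribed small neighborhood of $\mathbf e$. Suppose that in the next unit of time there is exactly one collision, a time $t$ before the end, with outgoing direction $\omega$. The final point is

$$\mathbf e+e^{-t}(\rho(t)\omega-\mathbf e),$$

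where the speed $\rho(t)$ at the collision is uniformly $C^1$ close to $1$. For $\rho\equiv1$ this map is a diffeomorphism near $(t,\omega)=(\frac12,-\mathbf e)$, where the density of $(t,\omega)$ is bounded below. By the inverse function theorem, the transition probability dominates a fixed multiple of Lebesgue measure on a fixed ball.

It follows that $f_k$ exists and is unique, and that $P_t\phi\to f_k(\phi)$ exponentially fast, uniformly over $|\phi|\le1$. The dynamics preserves absolute continuity, so the absolutely continuous part of $f_k$ is invariant. This part is nonzero, and hence equals $f_k$.

Finally, $\mathcal G\phi=\int_0^\infty(P_t\phi-f_k(\phi))\,dt$ is a bounded operator on $C(\mathbb B)$ with $L_k\mathcal G\phi=f_k(\phi)-\phi$. The identity $f_{k'}(L_{k'}\mathcal G\phi)=0$ gives, for $k'$ near $k$,

$$f_{k'}=f_k\circ\big(I+(k'-k)\,r\mathcal C\mathcal G\big)^{-1},$$

which is analytic in $k'$. ∎

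In the new variables the conditional mean identity reads

$$f_k\big(a(r)w_1\big)=f_k\big(a(r)r^2\big)\quad\text{for all bounded }a. \tag{5}$$

Taking $a=1$ shows that the self consistency condition in (1) holds automatically. Only the value of the energy remains to be imposed. With $m(k)=f_k(r^2)$, *steady states correspond one to one to solutions of*

$$k\,m(k)=\lambda v_0^2/E. \tag{6}$$

For such a solution, $j=v_0\sqrt m$ and $E/\mu=v_0^2/j$.

Testing with $b(r)w_1$ and using (5), we find

$$f_k\Big(rb'(\omega_1^2-r^2)+b\,(1-r^2-kr^3)\Big)=0. \tag{7}$$

Let $m_n=f_k(r^n)$. The choice $b=1$, together with $m_3\le m$, gives

$$km_3=1-m,\qquad \frac1{1+k}\le m<1. \tag{8}$$

We have $m_1\le m^{1/2}$ and $m_3\ge m^{3/2}$, so the choice $b=r$ gives

$$km_4\le2(m_1-m_3)\le2\sqrt m\,(1-m).$$

Since $(1-m)^2=k^2m_3^2\le k^2m\,m_4$, we obtain

$$km^{3/2}\le1-m\le2km^{3/2}.$$

By (6) this is (2). It also shows that $km(k)\to\infty$ as $k\to\infty$. Clearly $km(k)\to0$ as $k\to0$, so (6) always has a solution.

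The remaining assertions of Theorem 1 follow from

$$\frac{d}{dk}\big(k\,m(k)\big)>0\qquad\text{for all }k>0. \tag{9}$$

Indeed, (9) makes the solution $k=\lambda v_0^4/(Ej^2)$ of (6) unique, analytic and strictly decreasing in $E$. Physically, (9) says that at a fixed field more friction always gives less energy.

## 3. An exact solution in every dimension

Let $\sigma=0$, so that $\kappa=d/2$. The solution rests on the identity

$$K\,|\mathbf e-\mathbf w|^{-d}=\frac{|\mathbf e-\mathbf w|^{2-d}}{1-r^2},\qquad r<1 .$$

For $d=1$ this is immediate. For $d\ge2$ write

$$|\mathbf e-\mathbf w+2(\mathbf w\cdot\mathbf n)\mathbf n|^2=\mathbf n\cdot M\mathbf n,\qquad M=|\mathbf e-\mathbf w|^2I+2(\mathbf e\otimes\mathbf w+\mathbf w\otimes\mathbf e).$$

The eigenvalues of $M$ are $(1+r)^2$, $(1-r)^2$, and $|\mathbf e-\mathbf w|^2$ with multiplicity $d-2$. Computing $\int e^{-x\cdot Mx}dx$ in polar coordinates shows that the spherical average of $(\mathbf n\cdot M\mathbf n)^{-d/2}$ is $(\det M)^{-1/2}$. This proves the identity.

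We look for a solution of the form $f=F(r)|\mathbf e-\mathbf w|^{-d}$. The vector field $(\mathbf e-\mathbf w)|\mathbf e-\mathbf w|^{-d}$ is divergence free, so

$$\nabla\cdot[(\mathbf e-\mathbf w)f]=(\omega_1-r)\frac{F'}{F}f .$$

The collision term is

$$-kr\,\mathcal Cf=\frac{dkr}2\left(\frac{|\mathbf e-\mathbf w|^2}{1-r^2}-1\right)f=-(\omega_1-r)\frac{dkr^2}{1-r^2}f .$$

The angular factors agree, and the two expressions are equal when

$$F(r)=\exp\left(-dk\int_0^r\frac{s^2\,ds}{1-s^2}\right)=\left(\frac{1-r}{1+r}\right)^{dk/2}e^{dkr}.$$

Thus, at each speed, the direction is distributed according to the Poisson kernel $(1-r^2)|\mathbf e-r\omega|^{-d}$. The radial density is proportional to $r^{d-1}F/(1-r^2)$, which is integrable.

It remains to check that there is no boundary term. Since $|\omega_1-r|\le(1-r)+|\mathbf e-\mathbf w|^2/(2r)$, the absolute flux through the sphere of radius $r$ is $O(F(r))$. This tends to zero as $r\to1$. So $f$ is a weak solution, and after normalization it is $f_k$.

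Using $r^2F/(1-r^2)=-F'/(dk)$ to compute $m$, we can write (6) as

$$\frac{E}{\lambda v_0^2}=\frac1k+\frac{d\int_0^1r^{d-1}F\,dr}{\int_0^1r^{d-1}(-F')\,dr}. \tag{10}$$

For $d=1$ the right side is $1/k+\int_0^1F\,dr$, whose derivative in $k$ is negative. This proves (9) in one dimension. Theorem 2 will be complete once (9) is proved for $d\ge2$.

Replacing the scaled collision rate $dkr/2$ by a constant $\nu$, the same computation gives $F=(1-r^2)^\nu$. The speed then evolves like the distance from the origin of a run and tumble particle in a harmonic trap. For $d=1,2$ one recovers the known beta laws of that problem [7, 8].

## 4. Response to a change of the collision rate

From now on $d\ge2$ and $\sigma\in[0,1]$. We write $\dot f_k=k\,\partial_kf_k$.

Between collisions, the distance between two velocities decreases exactly like $e^{-t}$. The kernel

$$G(\mathbf w,\mathbf w')=-\log|\mathbf w-\mathbf w'|^2$$

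therefore grows at the constant rate $2$. In a steady state the collisions must compensate for this growth. We first check that $G$ can be integrated.

**Lemma 2.** *For each $k$, $\ \sup_{\mathbf w\in\mathbb B}\int|G(\mathbf w,\mathbf w')|\,f_k(d\mathbf w')<\infty$.*

*Proof.* Let $\mathcal I$ be an interval of length $\delta<1$. Testing with increasing functions of $w_1$ with values in $[0,1]$ gives

$$f_k\big((1-w_1)1_{\mathcal I}(w_1)\big)\le\kappa k\delta.$$

Next take $\phi=(1-w_1+\epsilon)^{-a}$ with $a=\frac14\min(1,\kappa k)$. Then $(\mathbf e-\mathbf w)\cdot\nabla\phi\le a\phi$. Also $1-r\omega_1'\ge|\mathbf e-\omega'|^2/4$, so

$$K\phi\le{\rm const}\int|\omega-\omega'|^{2+\sigma-d}\,|\mathbf e-\omega'|^{-2a}d\omega'\le{\rm const},$$

uniformly in $\mathbf w$ and $\epsilon$. Hence $f_k((\kappa kr-a)\phi)$ is bounded above uniformly in $\epsilon$. For $r\ge\frac12$ we have $\kappa kr-a\ge\kappa k/4$, and for $r\le\frac12$ we have $\phi\le2^a$. It follows that $f_k((1-w_1)^{-a})<\infty$.

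Splitting at $1-w_1=\sqrt\delta$, the two bounds give $f_k(w_1\in\mathcal I)\le{\rm const}\,\delta^{a/2}$. This implies the lemma. ∎

On the real linear span of the measures $f_k$ define

$$B(g,h)=\iint r\,(\mathcal C_{\mathbf w}G)(\mathbf w,\mathbf w')\,g(d\mathbf w)\,h(d\mathbf w').$$

Apply $L_k$ in $\mathbf w$ plus $L_{k'}$ in $\mathbf w'$ to $-\log(|\mathbf w-\mathbf w'|^2+\epsilon)$, and integrate against $f_k\otimes f_{k'}$. The result is zero. By Lemma 2 we may let $\epsilon\to0$, and we obtain

$$k\,B(f_k,f_{k'})+k'B(f_{k'},f_k)=2\qquad\text{for all }k,k'>0. \tag{11}$$

Let $S$ and $A$ be the symmetric and antisymmetric parts of $B$. Throughout, $z=\frac12+i\tau$ with $\tau$ real, and $y=\pi\tau/2$. We also set $Y_1=\omega_1$ and $Y_2=\omega_1^2-1/d$.

**Lemma 3.** *The form $S$ is nonnegative. With $\|g\|^2=S(g,g)$, we have $|A(g,h)|\le\|g\|\,\|h\|$ and*

$$\|g\|^2\ge\int\frac{d\tau}{\sqrt2\cosh2y}\Big[\cosh y\,|g(r^zY_1)|^2+\tfrac38(\cosh y+2\tau\sinh y)\,|g(r^zY_2)|^2\Big]. \tag{12}$$

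This positivity is of the same kind as that of the operators $|p|^a|q|^b+|q|^b|p|^a$ studied by Lieb [9] and by Chen and Siedentop [10]. We give a direct proof, which is uniform in $d$.

*Proof.* With $u=\log(r/r')$,

$$G=-\log(r^2+r'^2)+\sum_{n\ge1}\frac{(\omega\cdot\omega')^n}{n\cosh^nu}.$$

The first term is annihilated by $\mathcal C$. The partial sums of the series are bounded by a constant plus $|G(\mathbf w,\mathbf w')|+|G(-\mathbf w,\mathbf w')|$, so we may integrate term by term.

The kernel $(\omega\cdot\omega')^n$ is rotation invariant and positive semidefinite, and all $c_l\ge0$. Hence

$$\mathcal C_\omega(\omega\cdot\omega')^n=\sum_iZ_{ni}(\omega)Z_{ni}(\omega')$$

for finitely many real polynomials $Z_{ni}$. Writing $r=\sqrt{rr'}\,e^{u/2}$ and taking Fourier transforms in $u$, we get

$$B(g,h)=\sum_{n,i}\frac1n\int\frac{d\tau}{2\pi}\,s_n(\tau)\,g(r^zZ_{ni})\,\overline{h(r^zZ_{ni})},\qquad s_n(\tau)=\int_{\mathbb R}\frac{e^{\bar zu}\,du}{\cosh^nu}.$$

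The forms $S$ and $A$ correspond to ${\rm Re}\,s_n$ and $i\,{\rm Im}\,s_n$. The standard integrals $s_1=\pi/\cos(\pi\bar z/2)$ and $s_2=\pi\bar z/\sin(\pi\bar z/2)$ give

$$s_1=\pi\sqrt2\,\frac{\cosh y-i\sinh y}{\cosh2y},\qquad {\rm Re}\,s_2=\frac{\pi}{\sqrt2}\,\frac{\cosh y+2\tau\sinh y}{\cosh2y}.$$

Thus $|{\rm Im}\,s_1|\le{\rm Re}\,s_1$. The function $s_{n+1}$ is the convolution of $s_n$ with the positive function $1/(2\cosh y)$, so $|{\rm Im}\,s_n|\le{\rm Re}\,s_n$ for all $n$. This proves $S\ge0$ and, by the Schwarz inequality, the bound on $A$.

For (12) we keep one term with $n=1$ and one with $n=2$. The angular kernel for $n=1$ is $\omega\cdot\omega'$, which contains $Y_1(\omega)Y_1(\omega')$. For $n=2$ it is $c_2$ times the Hilbert–Schmidt product of $\omega\otimes\omega-I/d$ and $\omega'\otimes\omega'-I/d$. Projecting on $\mathbf e\otimes\mathbf e-I/d$ yields the term $\frac{c_2d}{d-1}Y_2(\omega)Y_2(\omega')$. Its coefficient is at least $\frac32$ by (4). ∎

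For a signed measure $\alpha$ on $(0,\infty)$ with bounded support and $\int s^{-1/2}|\alpha|(ds)<\infty$, let

$$\mathcal L\alpha(r)=\int e^{-sr}\alpha(ds),\qquad \hat\alpha(z)=\int s^{z-1}\alpha(ds).$$

We shall use observables of the form

$$\chi=r\,\mathcal L\alpha_1(r)\,Y_1+r\,\mathcal L\alpha_2(r)\,Y_2. \tag{13}$$

For functions of $z$ introduce the scalar product

$$[U,V]={\rm Re}\int \frac{U\bar V\,d\tau}{2\cosh y},\qquad [U]^2=[U,U].$$

Its weight is a probability density with characteristic function $1/\cosh u$. Define

$$\|\chi\|_*^2=\frac{[\hat\alpha_1]^2}{\pi\sqrt2}+\sqrt2\int\frac{d\tau}{2\pi}\,\frac{|\hat\alpha_2|^2}{(\tau^2+\frac14)(\tau^2+3)}. \tag{14}$$

**Proposition 4.** *Let $\Lambda=1+1/\sqrt2$. For every $k>0$, $\theta\ge0$ and $\chi$ as in (13),*

$$\big|\dot f_k(\chi)+(1+\theta)f_k(\chi)\big|^2\le\frac{\Lambda+\theta+\theta^2}{k}\,\|\chi\|_*^2 .$$

*Proof.* Mellin inversion gives $r\,\mathcal L\alpha(r)=\frac1{2\pi}\int\Gamma(1-z)\hat\alpha(z)r^z\,d\tau$, and $|\Gamma(1-z)|^2=\pi/\cosh2y$. Comparison of Taylor coefficients shows that

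$$\cosh y+2\tau\sinh y\ge1+\tfrac{13}3\tau^2+\tfrac43\tau^4=\tfrac43(\tau^2+\tfrac14)(\tau^2+3).$$

The Schwarz inequality and (12) therefore give

$$|g(\chi)|\le\|g\|\,\|\chi\|_* . \tag{15}$$

Let $k'=ke^{2\epsilon}$ with $\epsilon>0$, and put $h=\sqrt k\,f_k$ and $h'=\sqrt{k'}f_{k'}$. By (11), $\|h\|=\|h'\|=1$ and

$$S(h,h')\cosh\epsilon-A(h,h')\sinh\epsilon=1 .$$

Set $D=\|h'-h\|$. Then $S(h,h')=1-D^2/2$ and $|A(h,h')|=|A(h,h'-h)|\le D$. Hence

$$\tfrac12D^2\cosh\epsilon\le\cosh\epsilon-1+D\sinh\epsilon,$$

so $\limsup_{\epsilon\to0}D/\epsilon\le1+\sqrt2$.

Now consider

$$g_\epsilon=\frac{h'-h}{2\epsilon}+\Big(\frac12+\theta\Big)h .$$

Since $S(h,h'-h)=-D^2/2=O(\epsilon^2)$, the cross term in $\|g_\epsilon\|^2$ tends to zero. Therefore

$$\limsup_{\epsilon\to0}\|g_\epsilon\|^2\le\tfrac14(1+\sqrt2)^2+(\tfrac12+\theta)^2=\Lambda+\theta+\theta^2 .$$

By Lemma 1, $g_\epsilon\to\sqrt k\,(\dot f_k+(1+\theta)f_k)$ in total variation. Since $\chi$ is bounded, applying (15) to $g_\epsilon$ and passing to the limit completes the proof. ∎

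## 5. The general case for arbitrary $\mathbf E$

The energy $r^2$ is not of the form (13). We use (7) to express it through an observable of that form with small norm.

Fix $k$. Let $\Phi\ge0$ be a compactly supported, piecewise polynomial $C^1$ function on $[0,\infty)$ with $\Phi(0)=0$, $\Phi'(0)>0$ and $\Phi''(0)=-1$. Set

$$b=-\frac1k\mathcal L\Phi'',\qquad b_0=b(0)=\frac{\Phi'(0)}k .$$

Regard $\Phi'''$ as a measure on $(0,\infty)$. Integration by parts gives

$$\frac{b-b_0}{r^2}=-\frac{\mathcal L\Phi}k,\qquad \frac{b'}r=-\frac{\mathcal L(\Phi-s\Phi')}k,\qquad 1-krb=\mathcal L\Phi''',\qquad (rb)'=\frac{\mathcal L(s\Phi''')}k .$$

In particular $b\le b_0$. Define

$$\chi=\Big(1-krb-(rb)'+\frac{b-b_0}{r^2}+\frac{b'}{d\,r}\Big)w_1+rb'\,Y_2 .$$

This has the form (13), with

$$\alpha_1=\Big(1-\frac sk\Big)\Phi'''-\frac1k\Big(\Phi+\frac{\Phi-s\Phi'}d\Big),\qquad \alpha_2=\frac{s\Phi''}k . \tag{16}$$

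The last bracket in $\alpha_1$ has Mellin transform $(1+\frac{1+z}d)\hat\Phi$, and $\hat\alpha_2=-z\widehat{\Phi'}/k$.

Keep $b$ and $\chi$ fixed, and apply (5) and (7) with $k'$ in place of $k$. This gives

$$m(k')=b_0+f_{k'}(\chi)-(k'-k)f_{k'}(r^3b).$$

Taking the value and the derivative at $k'=k$, we find

$$m=b_0+f_k(\chi),\qquad (km)'=b_0-f_k(kr^3b)+\dot f_k(\chi)+f_k(\chi). \tag{17}$$

We measure the size of $\chi$ by $R=\Lambda\|\chi\|_*^2/(kb_0^2)$. By (14), $R=R_1+R_2$, where

$$R_1=\frac{\Lambda}{\pi\sqrt2}\,\frac{[\hat\alpha_1]^2}{kb_0^2},\qquad R_2=\frac{1+\sqrt2}{k^3b_0^2}\int\frac{d\tau}{2\pi}\,\frac{|\widehat{\Phi'}|^2}{\tau^2+3},\qquad \frac\Lambda{\pi\sqrt2}<0.3843 .$$

Since $b\le b_0$, (8) gives $b_0-f_k(kr^3b)\ge b_0m\ge b_0/(1+k)$. Proposition 4 with $\theta=0$ then yields

$$(km)'\ge b_0\Big(\frac1{1+k}-\sqrt R\Big). \tag{18}$$

We now choose $\Phi$, distinguishing three ranges of $k$.

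### Large fields: $k\le1/2$

Take

$$\Phi(s)=\frac{k^2(2-s)_+^2-4(k-s)_+^2}{2(4-k^2)} .$$

Then $\Phi\ge0$ and $\Phi-s\Phi'\ge0$. Direct computation gives

$$b_0=\frac2{2+k},\qquad \Big(1-\frac sk\Big)\Phi'''=\frac{kb_0}2\,\delta_2,\qquad \int\Phi'^2ds=\frac{k^3b_0^2}3,$$

$$\hat\Phi(z)=\frac{2k^2b_0\,(2^z-k^z)}{(2-k)\,z(z+1)(z+2)} .$$

By $\tau^2+3\ge3$ and Plancherel's theorem, $R_2\le(1+\sqrt2)/9<0.269$.

Equation (16) expresses $\alpha_1$ as a difference of two positive measures. The scalar product of their transforms is nonnegative, because

$$[s^{z-1},s'^{\,z-1}]=\frac1{\sqrt{ss'}\cosh\log(s/s')}>0.$$

Each transform is bounded in modulus by its value at $z=\frac12$. Since $d\ge2$, it follows that

$$[\hat\alpha_1]^2\le k^2b_0^2\left(\frac18+\frac{(28/15)^2}{(\sqrt2+\sqrt k)^2}\right).$$

The resulting bound on $R_1$ increases with $k$, and at $k=\frac12$ it is less than $0.173$. Thus

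$$R<0.442<\tfrac49\le(1+k)^{-2},$$

and (18) proves (9) in this range.

### Intermediate fields: $1/2\le k\le1/\sqrt2$

The following choice will serve for all $k\ge\frac12$. Let $p$ be the positive root of $k^2p^3=22-9p$, and put

$$c=kp,\qquad Q=c^3/k=22-9p .$$

The root $p$ decreases with $k$. It equals $11/5$ at $k=5/11$ and $2$ at $k=1/\sqrt2$. Take

$$\Phi(s)=\frac{cs}3-\frac{s^2}2+\frac{s^4}{6c^2}=\frac{s(c-s)^2(2c+s)}{6c^2}\qquad(0\le s\le c),$$

and $\Phi=0$ for $s>c$. Then

$$b_0=\frac p3,\qquad \Phi'''=\frac{4s}{c^2}1_{(0,c)}-\delta_c,\qquad \hat\Phi(z)=\frac{c^{z+2}}{(z+1)(z+2)(z+4)} .$$

We begin with $R_2$. From $\widehat{\Phi'}(z)=(1-z)\hat\Phi(z-1)$ we get

$$|\widehat{\Phi'}|^2=\frac{c^3}{(\tau^2+\frac94)(\tau^2+\frac{49}4)} .$$

We use the formula

$$\int\frac{d\tau}{2\pi}\prod_{i=1}^3\frac1{\tau^2+a_i^2}=\frac{a_1+a_2+a_3}{2a_1a_2a_3(a_1+a_2)(a_1+a_3)(a_2+a_3)}.$$

For $(a_1,a_2,a_3)=(\frac32,\frac72,\sqrt3)$ its value is less than $0.00438$. Since $c^3/k^3=27b_0^3$, we obtain

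$$R_2\le0.29\,b_0. \tag{19}$$

We turn to $R_1$. With $q_n=1/(z+n)$, (16) gives

$$c^{1-z}\hat\alpha_1=(4q_1-1)-p(4q_2-1)-Q\Big(\frac{q_1}3-\frac{q_2}2+\frac{q_4}6+\frac{q_2-q_4}{2d}\Big)=U-pV,$$

where

$$U=-1-\tfrac{10}3q_1+11q_2-\tfrac{11}3q_4-\tfrac{11}d(q_2-q_4),$$

$$V=-1-3q_1+\tfrac{17}2q_2-\tfrac32q_4-\tfrac9{2d}(q_2-q_4).$$

Since $ckb_0^2=Q/9$,

$$R_1\le3.459\,\frac{[U-pV]^2}{22-9p}. \tag{20}$$

All the scalar products needed here are elementary. We have $[1,1]=1$ and

$$[1,q_n]=J_n:=\int_0^\infty\frac{e^{-(n+1/2)u}}{\cosh u}\,du=4\int_0^1\frac{x^{2n+2}}{1+x^4}\,dx,\qquad [q_n,q_l]=\frac{J_n+J_l}{n+l+1}.$$

The last formula follows from $(z+n)+(\bar z+l)=n+l+1$. Explicitly,

$$J_1=4-\frac{\pi+2\log(1+\sqrt2)}{\sqrt2}=0.53210805\ldots,$$

$$J_2=\frac43-\frac{\pi-2\log(1+\sqrt2)}{\sqrt2}=0.35834234\ldots,\qquad J_4=\frac47-J_2 .$$

The quantity $[U-pV]^2$ is convex in $1/d\in[0,\frac12]$, so it suffices to consider the two endpoints. To five decimals:

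| $1/d$ | $[U]^2$ | $[U,V]$ | $[V]^2$ |
|---|---|---|---|
| $1/2$ | 0.22675 | 0.11637 | 0.07056 |
| $0$ | 0.27445 | 0.13557 | 0.07829 |

Hence, in every dimension, $[U-pV]^2$ is less than $0.275$, $0.046$ and $0.057$ at $p=0$, $2$ and $\frac{11}5$ respectively. The right side of (20) is convex in $p$, being a squared norm of an affine function divided by a positive affine function. Therefore

$$R_1\le0.044\quad(0\le p\le2),\qquad R_1\le0.09\quad(2\le p\le\tfrac{11}5). \tag{21}$$

For $\frac12\le k\le1/\sqrt2$ we have $2\le p<\frac{11}5$. Then (19) and (21) give

$$R<0.31<0.34<(1+k)^{-2},$$

and (18) again proves (9).

### Small fields: $k\ge1/\sqrt2$

We keep the same $\Phi$. Now $0<b_0\le\frac23$ and $R\le0.044+0.29\,b_0$. The bound (18) is too weak for large $k$, so we estimate $f_k(kr^3b)$ more carefully.

We have $b(r)=b_0\beta(cr)$, where

$$\beta(x)=3\int_0^1(1-2s^2)e^{-xs}ds=\frac3x\left(1+e^{-x}-\frac{4\,(1-(1+x)e^{-x})}{x^2}\right).$$

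Integration by parts gives

$$\frac{\beta'(x)}x=-\frac32\int_0^1s^2(1-s^2)e^{-xs}ds,\qquad x^4\beta'(x)=-\frac32\int_0^xs^2(x^2-s^2)e^{-s}ds .$$

The first formula shows that $\beta$ decreases from $1$ to $0$ and is convex as a function of $x^2$. The second shows that $(x^4\beta')'\le0$, so $\beta+x\beta'/3$ is decreasing. Consequently

$$H(t)=t\,\beta\big((Qt)^{1/3}\big)$$

is concave. Since $H\ge0$ on $[0,\infty)$ and $H'(0)=1$, we have $0\le H'\le1$.

Now $kr^3b=b_0H(kr^3)$. Bound $H$ by its tangent at $t_0=1-b_0$. By (8) and (17), $f_k(kr^3)-t_0=b_0-m=-f_k(\chi)$, so

$$f_k(kr^3b)\le b_0H(t_0)-\theta f_k(\chi),\qquad \theta=b_0H'(t_0)\in[0,b_0].$$

Inserting this in (17) and applying Proposition 4, we obtain

$$\frac{(km)'}{b_0}\ge1-H(t_0)-\sqrt{R\Big(1+\frac{b_0+b_0^2}\Lambda\Big)} . \tag{22}$$

To bound $H(t_0)$, let $x=(Qt_0)^{1/3}$ and $x_*=22^{1/3}$. Then $x\le x_*$ and $\beta(x_*)<\beta(2.8)<0.717$. Convexity in $x^2$ gives

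$$\beta(x)\le1-0.283\,(x/x_*)^2.$$

By Bernoulli's inequality,

$$(x/x_*)^3=(1-\tfrac{27}{22}b_0)(1-b_0)\ge(1-\tfrac32b_0)^{\frac9{11}+\frac23}\ge(1-\tfrac32b_0)^{3/2}.$$

Since $H(t_0)=(1-b_0)\beta(x)$, it follows that

$$1-H(t_0)\ge b_0+0.283(1-b_0)(1-\tfrac32b_0)=0.283+0.2925\,b_0+0.4245\,b_0^2 .$$

Because $1/\Lambda<0.586$, the right side of (22) is positive provided that

$$(0.283+0.2925\,b_0+0.4245\,b_0^2)^2-(0.044+0.29\,b_0)(1+0.586\,b_0+0.586\,b_0^2)>0 .$$

Expanding, the left side is at least

$$P(b_0)=0.036-0.151\,b_0+0.13\,b_0^2+0.078\,b_0^3+0.18\,b_0^4 .$$

This polynomial is convex for $b_0\ge0$, with $P(\frac13)>0.005$ and $|P'(\frac13)|<0.012$. Its tangent at $\frac13$ therefore shows that $P>0.001$ on $[0,\frac23]$.

This proves (9) in the last range and completes the proofs of Theorems 1 and 2. ∎

## 6. Concluding remarks

At fixed energy, the steady states of (1) form a single branch over $0<E<\infty$. There is no turning point, and the current has no singularity. By (2), the branch passes from a regime in which $j$ is of order $E/(\lambda v_0)$ to one in which $j\to v_0$. The same bounds locate the cutoff at every field:

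$$\frac{\lambda v_0^3}{E}\le v_{\max}-\frac{v_0^2}{v_{\max}}\le\frac{2\lambda v_0^3}{E}.$$

Apart from the regularity used in Lemmas 1 and 2, the scattering law enters the proof only through $c_l\ge0$ and the inequality $c_2/c_1\ge3(d-1)/(2d)$.

We have not proved that every time dependent solution of (1) approaches the steady state, as asserted in [1]. Theorem 1 excludes a second stationary state, but it does not exclude persistent oscillations. We also do not know a closed form like (3) for hard spheres when $d\ge2$.
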